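\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Subcubic graphs of large cop number\\ without degree reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In the game of Cops and Robbers, the cop number of a graph is the least number of cops that can catch the robber. Hosseini, Mohar and Gonzalez Hermosillo de la Maza \cite{HMG} proved that a subcubic graph of order $n$ can have cop number at least $n^{1/2-o(1)}$, by repeatedly reducing the degrees of a binomial random graph. We give a short direct proof in which the robber plays on a random cubic graph. It yields the stronger bound $\Omega(\sqrt n/\log^9 n)$.
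\end{abstract}

\section{Introduction}

In the game of Cops and Robbers, a team of cops chases one robber on a graph $G$. The cops take their positions first and the robber takes his afterwards. The two sides then alternate, starting with the cops and always seeing each other. In a move, each member of the moving side either crosses one edge or stands still. The cops win if one of them ever shares a vertex with the robber. The \emph{cop number} $c(G)$ is the size of the smallest team that can force a win.

Much of the work on the game is motivated by \emph{Meyniel's Conjecture}, recorded by Frankl \cite{Frankl}.

\begin{conjecture}
Connected graphs of order $n$ have cop number $O(\sqrt n\,)$.
\end{conjecture}

Andreae \cite{Andreae} showed that the cop number is unbounded on cubic graphs. Hosseini, Mohar and Gonzalez Hermosillo de la Maza \cite{HMG} showed that graphs of maximum degree $3$ come close to the conjectured bound: for every $\varepsilon>0$ and all large $n$, some subcubic graph of order $n$ has cop number $\Omega(n^{1/2-\varepsilon})$. We reprove this in a stronger form as Theorem \ref{thm:main}.

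The proof in \cite{HMG} has two stages. The first is the lower bound of Bollob\'as, Kun and Leader \cite{BKL} for the cop number of $\mathcal G_{n,p}$. It rests on a strategy for the robber, an estimate for the sizes of balls, a case analysis that counts non-backtracking walks, and the extraction of a subgraph of large minimum degree. The count loses a constant factor at each step of a walk, so the degrees must be large. The second stage brings the degrees back down to $3$ by an iterated gadget replacement, with a simulation of the game at each iteration.

We keep the robber's strategy of \cite{BKL}, including its short proof, and replace everything else by a different count. We cut a walk into five pieces and lose only a polylogarithmic factor at each cut. This is good enough for degree $3$, so no degree reduction is needed. The only result we use without proof is the basic property of the pairing model recalled in Section \ref{sec:count}.

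\section{An escape strategy}

In this section we show that the robber escapes from many cops if few short walks join any two vertices. A walk $v_0v_1\dots v_\ell$ of length $\ell\ge0$ is \emph{non-backtracking} if $v_{i-1}\ne v_{i+1}$ for $0<i<\ell$. The following theorem is a variant of the one in \cite[Section 2.1]{BKL}, with weights chosen as in Bradshaw, Hosseini, Mohar and Stacho \cite{BHMS}.

\begin{theorem}\label{thm:escape}
Let $G$ be a cubic graph and $k\ge2$ an integer. Suppose that for every $\ell\le 2k$ and all $u,v\in V(G)$, at most $M$ non-backtracking walks of length $\ell$ lead from $u$ to $v$. Then
$$c(G)>\frac{2^k}{12kM}.$$
\end{theorem}

\begin{proof}
Let there be $t\le 2^k/(12kM)$ cops, and put $\lambda=\sqrt{2-2/k}\ge1$. Since $(1-1/k)^k\ge\frac14$, we have $\lambda^{2k-1}\ge 2^k/(4\sqrt2)>2^k/6$.

Suppose that the robber is at $v$, having come from its neighbor $u$, and is about to move. A \emph{threat} is a cop together with a non-backtracking walk of length $\ell\le2k$ from $v$ to that cop which does not start with the step $vu$. Its \emph{weight} is $\lambda^{-\ell}$. Let $W$ be the total weight of all threats. A cop at $v$ gives a threat of weight $1$, so the robber aims to keep $W<1$.

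Among the two neighbors of $v$ other than $u$, there is one, $w$, such that the threats starting with $vw$ weigh at most $W/2$ in total. The robber moves to $w$. Let $W'$ be the total weight after the cops reply. We claim that, provided no cop moves from $v$ to $w$,
\begin{equation}\label{eq:step}
W'<\Bigl(1-\frac1k\Bigr)W+\frac1k.
\end{equation}

The new threats of length $2k-1$ or $2k$ weigh at most $2tM\lambda^{1-2k}<1/k$ in total. Let $P$ be any other new threat, and let its cop have moved from $x$ to $y$. Put the step $vw$ in front of $P$. If $x\ne y$, also undo the cop's move: delete the last step if it is $xy$, and append the step $yx$ otherwise. By the proviso, the initial step $vw$ is not deleted. The result is thus an old threat that starts with $vw$ and is at most two steps longer than $P$. It determines $P$, since both operations can be reversed. Hence these new threats weigh at most $\lambda^2W/2=(1-1/k)W$ in total, which proves \eqref{eq:step}.

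Once the cops are placed, the robber chooses adjacent vertices $u,v$ for which $W$ is smallest. Applying \eqref{eq:step} with all cops standing still gives $W\le W'<(1-1/k)W+1/k$, so $W<1$. He starts at $w$, as if he had just moved there from $v$, and follows the rule above. Whenever $W<1$, there is no cop at $v$, so \eqref{eq:step} gives $W'<1$ for every reply of the cops, including standing still. Therefore no cop is at $w$ either before or after their reply, and by induction the robber is never caught.
\end{proof}

\section{Counting walks in cubic graphs}\label{sec:count}

To use Theorem \ref{thm:escape}, we want cubic graphs of order about $4^k$ in which $M$ is polynomial in $k$.

For a set $R$ of one or two vertices and an integer $d\ge1$, let $B(R,d)$ be the subgraph formed by the edges that have an end at distance less than $d$ from $R$. Breadth-first search from $R$ gives a spanning forest of $B(R,d)$ of depth at most $d$, whose roots are the vertices of $R$. We call the other edges of $B(R,d)$ \emph{extra}. Their number does not depend on the order of the search. It is bounded by a standard argument; part (b) below is essentially a lemma of Lubetzky and Sly \cite{LS}.

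\begin{lemma}\label{lem:random}
For even $n$, let $k$ be the integer with $4^{k+4}\le n<4^{k+5}$, and let $r=\lceil 2k/5\rceil$. A uniformly random cubic graph of order $n$ has the following properties asymptotically almost surely (a.a.s.):
\begin{itemize}
\item[\rm (a)] $B(\{u,v\},k)$ has fewer than $2k$ extra edges for all vertices $u,v$, possibly equal;
\item[\rm (b)] $B(\{u\},r)$ has at most one extra edge for every vertex $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Give each vertex three half-edges, and pair the $3n$ half-edges uniformly at random. The resulting multigraph is simple with probability tending to $e^{-2}$, and conditioned on this it is a uniformly random cubic graph \cite{Bollobas}. So it suffices to prove the lemma for the multigraph.

Reveal the edges of $B(R,d)$ one at a time during the search. There are at most $m=6\cdot2^d$ of them, and at most $m$ vertices are reached. An edge is extra exactly when it leads to a vertex reached before. All half-edges at unreached vertices are still unpaired, so this has probability at most $m/n$, whatever was revealed earlier. The probability of at least $s$ extra edges is therefore at most
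$$\binom ms\Bigl(\frac mn\Bigr)^s\le\Bigl(\frac{36\cdot4^d}{n}\Bigr)^s.$$
As $36\cdot 4^k/n<1/7$, property (a) fails with probability at most $n^2\,7^{-2k}=O((16/49)^k)$. Property (b) fails with probability at most $n(36\cdot4^r/n)^2=O(4^{-k/5})$.
\end{proof}

Property (b) leaves few choices for a short walk with given ends, a fact familiar from the spectral theory of random regular graphs (see, e.g., \cite{Bordenave}). Property (a) leaves few choices for the vertices at which a long walk is cut into short ones.

\begin{lemma}\label{lem:count}
In a cubic graph with properties {\rm (a)} and {\rm (b)}, for every $\ell\le2k$ and all vertices $u,v$, at most $3^5(4k^2)^4$ non-backtracking walks of length $\ell$ lead from $u$ to $v$.
\end{lemma}

\begin{proof}
Suppose first that $\ell\le r$. The walks then lie in $B(\{u\},r)$, which is a tree plus at most one edge $f$. In a tree, the only non-backtracking walk between two vertices is the path joining them. In particular, a closed one has length $0$, so successive crossings of $f$ have the same direction. A walk is thus determined by this direction and the number of crossings, and each further crossing makes it longer. So there are at most three walks of length $\ell$: one avoiding $f$, and one for each direction.

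Now let $\ell\le2k$. Every edge of a walk of length $\ell$ from $u$ to $v$ is among its first $k$ or its last $k$ edges, so the walk lies in $B(\{u,v\},k)$. Let $X$ consist of $u$, $v$, the ends of the extra edges, and all their ancestors in the search forest. By (a),
$$|X|\le 2+2(2k-1)k\le 4k^2.$$
If the walk is non-backtracking, it stays in $X$. Otherwise, take a deepest vertex $z\notin X$ on it. The children of $z$ are outside $X$ and hence not on the walk, and $z$ is not an end of the walk or of an extra edge. So the walk comes to $z$ from its parent and returns there at once, a contradiction.

Finally, write $\ell\le5r$ as a fixed sum of five integers between $0$ and $r$, and cut each walk into five pieces of these lengths. There are at most $|X|^4$ choices for the four cut points. Given these, the first paragraph leaves at most three choices for each piece.
\end{proof}

We can now apply Theorem \ref{thm:escape} to any component of a random cubic graph, with $M=O(k^8)$, $2^k>\sqrt n/32$ and $k=O(\log n)$.

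\begin{corollary}\label{cor:random}
A.a.s., every component of a uniformly random cubic graph of even order $n$ has cop number $\Omega(\sqrt n/\log^9n)$.
\end{corollary}

Subdividing one edge gives connected examples of every large order.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, there is a connected subcubic graph $H$ of order $n$ with $c(H)=\Omega(\sqrt n/\log^9n)$. In particular, $c(H)=\Omega(n^{1/2-\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
Corollary \ref{cor:random}, used for the order $2\lfloor n/2\rfloor$, gives a connected cubic graph $G$ with at most $n$ vertices and $c(G)=\Omega(\sqrt n/\log^9n)$. Form $H$ by subdividing an edge $xy$ of $G$ with $n-|V(G)|$ new vertices. It remains to see that $c(G)\le c(H)+1$. Keep one cop at $x$ in $G$. The robber must then avoid $x$, so his moves are legal in $H$. The other $c(H)$ cops catch him by following a winning strategy for $H$, standing at $x$ whenever that strategy puts them on a new vertex.
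\end{proof}

\section{Relation to Meyniel's Conjecture}

Pra\l{}at and Wormald \cite{PW} proved that a random cubic graph a.a.s.\ has cop number $O(\sqrt n\,)$. Corollary \ref{cor:random} shows that their bound is tight up to a polylogarithmic factor, so almost all cubic graphs are nearly extremal for Meyniel's Conjecture. We have not tried to optimize the power of the logarithm, and our argument does not decide whether subcubic graphs can attain $\Omega(\sqrt n\,)$.

Degree reduction has a second use in \cite{HMG}, which we do not reprove: it transfers upper bounds from subcubic graphs to all graphs. In particular, Meyniel's Conjecture for subcubic graphs would give $c(G)\le n^{3/4+o(1)}$ for all connected graphs. That bound has recently been obtained unconditionally by Erde \cite{Erde}, who also reports independent work of Geneson.

\begin{thebibliography}{10}

\bibitem{Andreae}
T.~Andreae. Note on a pursuit game played on graphs. \emph{Discrete Appl. Math.}, 9:111--115, 1984.

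\bibitem{Bollobas}
B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.}, 1:311--316, 1980.

\bibitem{BKL}
B.~Bollob\'as, G.~Kun, and I.~Leader. Cops and robbers in a random graph. \emph{J. Combin. Theory Ser. B}, 103:226--236, 2013. arXiv:0805.2709.

\bibitem{Bordenave}
C.~Bordenave. A new proof of Friedman's second eigenvalue theorem and its extension to random lifts. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 53:1393--1439, 2020.

\bibitem{BHMS}
P.~Bradshaw, S.~A. Hosseini, B.~Mohar, and L.~Stacho. On the cop number of graphs of high girth. \emph{J. Graph Theory}, 102:15--34, 2023. arXiv:2005.10849.

\bibitem{Erde}
J.~Erde. A proof of the weak Meyniel Conjecture. arXiv:2611.36721, 2026.

\bibitem{Frankl}
P.~Frankl. Cops and robbers in graphs with large girth and Cayley graphs. \emph{Discrete Appl. Math.}, 17:301--305, 1987.

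\bibitem{HMG}
S.~A. Hosseini, B.~Mohar, and S.~Gonzalez Hermosillo de la Maza. Meyniel's conjecture on graphs of bounded degree. \emph{J. Graph Theory}, 97:401--407, 2021. arXiv:1912.06957.

\bibitem{LS}
E.~Lubetzky and A.~Sly. Cutoff phenomena for random walks on random regular graphs. \emph{Duke Math. J.}, 153:475--510, 2010. arXiv:0812.0060.

\bibitem{PW}
P.~Pra\l{}at and N.~Wormald. Meyniel's conjecture holds for random $d$-regular graphs. \emph{Random Structures Algorithms}, 55:719--741, 2019. arXiv:1510.03003.

\end{thebibliography}

\end{document}
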